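\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Perfect codes in the Odd graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The Odd graphs and their bipartite doubles are shown to contain no nontrivial perfect code of radius $e\ge2$. Their Lloyd polynomials are obtained as a $q\to-1$ limit of Askey-Wilson polynomials. The limit splits the series according to parity and yields a factorization of the size of a ball. A perfect code is then seen to require a configuration of prime powers in a short interval, which is excluded by elementary means. It follows that the folded Golay code is the only nontrivial perfect code of radius at least two in a $Q$-polynomial distance-regular graph of Bannai-Ito type.
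\end{abstract}

\section*{Introduction}

In 1973, Biggs \cite{Biggs} and Delsarte \cite{Delsarte} carried the theory of perfect codes from the Hamming spaces over to distance-regular graphs. Both proved a version of Lloyd's theorem: if a perfect code of radius $e$ exists, the zeros of a certain orthogonal polynomial of degree $e$ are eigenvalues of the graph. When the graph is $Q$-polynomial, this polynomial belongs to the $q$-Racah family or to one of its limits \cite{BannaiIto}. Chihara \cite{Chihara} used this to exclude almost all perfect codes in the classical families with $q\ne\pm1$. The graphs with $q=-1$, said to be of Bannai-Ito type, were determined by Terwilliger \cite{Terwilliger}. In diameter at least three, they are the cubes of even dimension, the folded cubes of odd dimension and the Odd graphs $O_k$. The first two families are covered by the classification of perfect binary codes \cite{Tietavainen}. The third has remained open (see \cite{Godsil} for instance).

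The problem for $O_k$ was taken up by Hammond and Smith \cite{HS}. They identified the perfect $1$-codes with the Steiner systems $S(k-2,k-1,2k-1)$ and bounded $k$ from below in terms of $e$. Smith \cite{Smith} later excluded $e=4$. For $e=2$ and $e=3$, Lloyd's condition holds for infinitely many $k$, so it cannot decide the question.

A closely related problem is Delsarte's conjecture that the Johnson graphs have no nontrivial perfect codes. Etzion and Schwartz \cite{ES} observed that such codes are designs of large strength, drew from this strong constraints on the primes dividing the size of a ball, and excluded the radii $3$, $7$ and $8$. For radius one, Gordon \cite{Gordon} showed that these primes have powers lying close together and studied the sum of the reciprocals of the exponents. We borrow both ideas. A perfect code of even radius $2s$ in $O_k$ gives one of radius $s$ in the Johnson graph $J(2k,k)$, so the two problems overlap. We recall a recent announcement that all but seven radii can be excluded in the Johnson graphs, the others being promised for a sequel. We have not been able to consult that work, we use nothing from it, and we claim no priority for the even radii that it covers. Balls of odd radius are not Johnson balls and fall outside Delsarte's conjecture.

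Our purpose is to prove that \emph{no Odd graph and no doubled Odd graph has a nontrivial perfect code of radius $e\ge2$}. This is Proposition \ref{main}. The existence of the Steiner systems that correspond to $e=1$ is not decided here. One step of the proof uses the limiting procedure that Lemay and Vinet \cite{LV}, following Bannai and Ito, used to construct their bivariate polynomials. One sets $q=-\ee^t$, gives each parameter a phase so that the vanishing factors of the numerator and denominator balance, and treats the terms of even and odd index separately. Applied to the Lloyd polynomials of $O_k$, this pairs their zeros and expands them in an integral basis. The arithmetic part of the proof is built on these two facts.

There are three main sections. Section 1 reviews the Odd graphs and the basic properties of their perfect codes. In section 2, the Lloyd polynomials are obtained from a $q\to-1$ limit and the prime factors of the size of a ball are located. The nonexistence result is proved in section 3. The conclusion lists consequences and open questions, and a numerical estimate is left to the appendix.

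%--------------------------------------------------------------------
\section{Odd graphs and their perfect codes}

The vertices of the Odd graph $O_k$ are the $(k-1)$-subsets of a set of size $2k-1$, two of them being adjacent when they are disjoint. The vertices of the doubled Odd graph $D_k$ are the subsets of size $k-1$ or $k$, and adjacency is inclusion. The distance $d$ in $D_k$ is the size of the symmetric difference. Identifying complementary sets in $D_k$ gives $O_k$, with distance $\min(d,2k-1-d)$.

\begin{definition}
A set $\mathcal C$ of vertices of a graph is a perfect $e$-code if every vertex is at distance at most $e$ from exactly one word of $\mathcal C$. The code is trivial if $e=0$, if it has a single word, or if it consists of two complementary sets in $D_k$ or in a cube.
\end{definition}

Distinct words are at distance at least $2e+1$. Hence a nontrivial perfect code in $D_k$ has $1\le e\le k-2$, and the preimage in $D_k$ of a nontrivial perfect $e$-code of $O_k$ is a nontrivial perfect $e$-code. It is therefore enough to consider $D_k$. Throughout the paper, $\mathcal C$ is a hypothetical perfect $e$-code in $D_k$ with $2\le e\le k-2$, and we write
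\begin{align}
 e=2s+\varepsilon,\qquad \varepsilon\in\{0,1\},\qquad s\ge1 .
\end{align}

The graph $D_k$ is distance-regular of diameter $2k-1$, with eigenvalues $\pm1,\dots,\pm k$ and intersection numbers \cite[\S9.1]{BCN}
\begin{align}
 c_i=\lceil i/2\rceil,\qquad b_i=k-\lceil i/2\rceil .
\end{align}
If $\bA$ is its adjacency matrix, the distance-$i$ matrix is $v_i(\bA)$, where $v_{-1}=0$, $v_0=1$ and $\theta v_i=c_{i+1}v_{i+1}+b_{i-1}v_{i-1}$. The Lloyd polynomials are the sums $\Psi_n=v_0+\dots+v_n$, for $n\le 2k-1$. Summing the recurrence gives
\begin{align}\label{recPsi}
 c_{n+1}\Psi_{n+1}(\theta)=(\theta+c_{n+1}-c_n)\Psi_n(\theta)-b_n\Psi_{n-1}(\theta),
\end{align}
with $\Psi_{-1}=0$ and $\Psi_0=1$. The number of vertices in a ball of radius $e$ is
\begin{align}
 \Phi=\Psi_e(k).
\end{align}
We need Lloyd's theorem together with an integrality statement that comes out of its usual proof.

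\begin{proposition}\label{Lloyd}
The zeros of $\Psi_e$ are simple and belong to $\{\pm1,\dots,\pm k\}$. Every $\Psi_n$ is congruent modulo $\Psi_e$ to a linear combination of $\Psi_0,\dots,\Psi_{e-1}$ with integer coefficients.
\end{proposition}

\begin{proof}
Let $\chi$ be the characteristic vector of $\mathcal C$. The vectors $v_i(\bA)\chi$, $0\le i\le e$, are the characteristic vectors of the nonempty parts of a partition of the vertices. They are thus independent, and $\Psi_e(\bA)\chi=\one$. It follows that the polynomials $f$ with $f(\bA)\chi=0$ are the multiples of $(\theta-k)\Psi_e$. As $\bA$ is diagonalizable, this gives the first claim. Moreover, $\Psi_n(\bA)\chi$ is an integer vector in the span of these characteristic vectors, so its coefficients are integers. This gives the second claim.
\end{proof}

The next statement is a lower bound on $k$ of the kind found in \cite{HS} for $O_k$. We include a proof for $D_k$.

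\begin{proposition}\label{local}
If $\varepsilon=0$, there is a Steiner system $S(s+1,2s+1,k)$, and $k=(s+1)x+s$ with an integer $x\ge2s+1$. If $\varepsilon=1$, then $k=2s+2+(s+1)(s+2)z$ with an integer $z\ge2$.
\end{proposition}

\begin{proof}
After complementation if necessary, some word $W$ has size $k-1$. Describe each vertex by its symmetric difference with $W$, and say that a set has type $(a,b)$ if it has $a$ points in $W$ and $b$ points outside. The words at distance $2e+1$ from $W$ are sets of type $(e,e+1)$, which we call blocks. Two blocks share at most $e$ points. The vertices at distance $e+1$ from $W$ are the sets of type $(s+\varepsilon,s+1)$. Since $\mathcal C$ is perfect, each of them lies in exactly one block. Fixing $s+\varepsilon$ points of $W$ thus gives a system $S(s+1,e+1,k)$.

Now fix a set of type $(s+\varepsilon-1,s)$, keep only the blocks that contain it, and delete its $e-1$ points. The resulting blocks have type $(s+1,s+1+\varepsilon)$, any two share at most one point, and each pair of type $(1,1)$ lies in exactly one of them. A remaining point lies in
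\begin{align*}
 x'=\frac{k-s}{s+1+\varepsilon}\qquad\text{or}\qquad x=\frac{k-s-\varepsilon}{s+1}
\end{align*}
blocks, according as it is in $W$ or not. There are $xx'$ blocks, and $x>1$ because $k>e+1$. Counting the blocks that meet a given one, we get
\begin{align}\label{count}
 (s+1)(x'-1)+(s+1+\varepsilon)(x-1)\le xx'-1 .
\end{align}
If $\varepsilon=0$, then $x=x'$ and \eqref{count} reads $x\ge2s+1$. If $\varepsilon=1$, then $(s+1)(x-1)=(s+2)(x'-1)=k-2s-2$. Hence $x=1+(s+2)z$ and $x'=1+(s+1)z$ for an integer $z\ge1$, and \eqref{count} reads $z\ge2(s+1)/(s+2)>1$.
\end{proof}

%--------------------------------------------------------------------
\section{Limit from the Askey-Wilson polynomials}

\subsection{The Lloyd polynomials}

\begin{definition}
For $r\ge0$, let
\begin{align}\label{defH}
 H_r(\theta)=\binom{\theta}{r}\binom{\theta+r}{r}=\binom{2r}{r}\binom{\theta+r}{2r}
 =\frac{1}{r!^2}\prod_{h=0}^{r-1}\big(y-h(h+1)\big),\qquad y=\theta(\theta+1).
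\end{align}
\end{definition}

Note that $H_r$ is invariant under $\theta\to-1-\theta$. For $r\ge1$, it vanishes at $0$ and $-1$ and takes even values on the integers.

\begin{proposition}\label{limit}
For $0\le j\le k-1$, the Lloyd polynomials of $D_k$ are
\begin{align}\label{Psi}
 \Psi_{2j}=\sum_{r=0}^{j}(-1)^{j-r}\binom{k-1-r}{j-r}H_r,\qquad
 \Psi_{2j+1}=(\theta+1)\sum_{r=0}^{j}(-1)^{j-r}\binom{k-1-r}{j-r}\frac{H_r}{r+1}.
\end{align}
\end{proposition}

\begin{proof}
The Askey-Wilson polynomials with one vanishing parameter are \cite[\S14.3]{KLS}
\begin{align}\label{series}
 p_n=\sum_{l=0}^{n}\prod_{i=0}^{l-1}\rho_i,\qquad
 \rho_i=q\,\frac{(1-q^{i-n})(1-a_1zq^i)(1-a_1z^{-1}q^i)}{(1-q^{i+1})(1-a_1a_2q^i)(1-a_1a_3q^i)} .
\end{align}
They satisfy
\begin{align}\label{recAW}
 (z+z^{-1}-a_1-a_1^{-1})p_n=A_n(p_{n+1}-p_n)+C_n(p_{n-1}-p_n),
\end{align}
where $A_n=a_1^{-1}(1-a_1a_2q^n)(1-a_1a_3q^n)$ and $C_n=a_1(1-q^n)(1-a_2a_3q^{n-1})$. For $n\le2k-1$, take
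\begin{align}\label{param}
 q=-\ee^{t},\quad z=\ii\,\ee^{t(2\theta+1/2)},\quad a_1=\ii\,\ee^{t/2},\quad
 a_2=\ii\,\ee^{t(1/2-2k)},\quad a_3=-\ii\,\ee^{3t/2},\qquad t\to0 .
\end{align}
The factors then depend on the parity of $i$:
\begin{align*}
 \rho_{2h}&=q\,\frac{(1-(-1)^n\ee^{t(2h-n)})(1+\ee^{t(2h+1+2\theta)})(1-\ee^{2t(h-\theta)})}
 {(1+\ee^{t(2h+1)})(1+\ee^{t(2h+1-2k)})(1-\ee^{2t(h+1)})},\\
 \rho_{2h+1}&=q\,\frac{(1+(-1)^n\ee^{t(2h+1-n)})(1-\ee^{2t(h+1+\theta)})(1+\ee^{t(2h+1-2\theta)})}
 {(1-\ee^{2t(h+1)})(1-\ee^{2t(h+1-k)})(1+\ee^{t(2h+3)})}.
\end{align*}
In $\rho_{2h}\rho_{2h+1}$, three factors vanish in the numerator and three in the denominator. With $j=\lfloor n/2\rfloor$ and $h<j$,
\begin{align*}
 \rho_{2h}\rho_{2h+1}\to\frac{(h-j)(h-\theta)(h+1+\theta)}{(h+1)^2(h+1-k)} .
\end{align*}
The term $l=2r$ of \eqref{series} therefore tends to $T_r=(-1)^r\binom jr\binom{k-1}{r}^{-1}H_r$. If $n$ is even, then $\rho_{2r}\to0$ and the terms of odd index disappear. If $n$ is odd, then $\rho_{2r}\to(\theta-r)/(r+1)$ and the terms $l=2r$ and $l=2r+1$ combine. The limits $P_n$ of $p_n$ are thus
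\begin{align}\label{Pn}
 P_{2j}=\sum_{r=0}^jT_r,\qquad P_{2j+1}=(\theta+1)\sum_{r=0}^j\frac{T_r}{r+1}.
\end{align}
Now divide \eqref{recAW} by $4\ii t$. The coefficient on the left tends to $\theta$, while $A_{2j}$, $C_{2j}$, $A_{2j-1}$, $C_{2j-1}$ give $j+1$, $-j$, $j-k$, $k-j$. Hence
\begin{align*}
 (j+1)P_{2j+1}=(\theta+1)P_{2j}+jP_{2j-1},\qquad (k-j)(P_{2j-2}-P_{2j})=\theta P_{2j-1}.
\end{align*}
These relations say that the polynomials $(-1)^{\lfloor n/2\rfloor}\binom{k-1}{\lfloor n/2\rfloor}P_n$ satisfy \eqref{recPsi}. They are therefore the $\Psi_n$, and \eqref{Pn} becomes \eqref{Psi}.
\end{proof}

These polynomials are of the dual $-1$ Hahn kind studied in \cite{TVZ}. To our recollection, the symmetry of their zeros was already noticed in \cite{HS}.

\subsection{Zeros and the size of a ball}

\begin{proposition}\label{zeros}
There are integers $1\le m_1<\dots<m_s\le k-1$ such that the zeros of $\Psi_e$ are the $m_j$, the $-1-m_j$ and, if $\varepsilon=1$, the number $-1$. They satisfy
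\begin{align}
 s!\,(s+\varepsilon)!\,\Phi&=(k+1)^\varepsilon\prod_{j=1}^s(k-m_j)(k+m_j+1),\label{factor}\\
 s!\,(s+\varepsilon)!\binom{k-1}{s}&=\prod_{j=1}^sm_j(m_j+1),\label{product}
\end{align}
as well as
\begin{align}\label{size}
 m_s<2\sqrt{sk},\qquad \sum_{j=1}^sm_j^2<s(s+1)k .
\end{align}
\end{proposition}

\begin{proof}
By \eqref{Psi}, $\Psi_e$ is $(\theta+1)^\varepsilon$ times a polynomial of degree $s$ in $y$ with leading coefficient $1/(s!(s+\varepsilon)!)$. The description of the zeros follows from Proposition \ref{Lloyd}. Evaluating at $\theta=k$ and $\theta=0$ gives \eqref{factor} and \eqref{product}.

By \eqref{recPsi}, the zeros are the eigenvalues of the symmetric tridiagonal matrix $J$ with diagonal $-1,0,-1,0,\dots$ and off-diagonal entries $\sqrt{b_ic_i}$, $1\le i\le e-1$. These entries are less than $\sqrt{sk}$, so $m_s<2\sqrt{sk}$ by Gershgorin's theorem. Finally,
\begin{align*}
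 \sum_jm_j(m_j+1)=\tfrac12\operatorname{tr}(J^2+J)=\sum_{i=1}^{e-1}b_ic_i<s(s+1)k. \tag*{\qedhere}
\end{align*}
\end{proof}

From now on, we put
\begin{align}
 m=m_s,\qquad K=k+m+1 .
\end{align}
The following argument adapts those of \cite{ES,Gordon}. It uses Kummer's theorem: the exponent of a prime $p$ in $\binom{k+r}{r}$ is the number of carries in the addition of $k$ and $r$ in base $p$.

\begin{proposition}\label{primes}
Suppose that $2m\le k$. Then $\Phi$ is squarefree, and for each prime $p$ dividing $\Phi$ there is an integer $\alpha_p$ with
\begin{align}\label{interval}
 k<p^{\alpha_p}\le K .
\end{align}
\end{proposition}

\begin{proof}
The vector $\chi-\one/\Phi$ is annihilated by $\Psi_e(\bA)$, so it lies in the sum of the eigenspaces with $|\theta|\le m+1$. Let $m<r\le k-1$, and let $f$ be the characteristic vector of the $(k-1)$-sets that contain a given set of size $k-1-r$. On the $(k-1)$-sets, $\bA^2-k$ is the adjacency matrix of the Johnson graph, whose $i$-th eigenvalue is $(k-i)^2-k$. The vector $f$ lies in the sum of the eigenspaces with $i\le k-1-r$ \cite{Delsarte}. It thus involves only eigenvalues of $\bA$ with $|\theta|\ge r+1$, and is orthogonal to $\chi-\one/\Phi$. As $\langle f,\chi\rangle$ is an integer,
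\begin{align}\label{design}
 \Phi\ \Big|\ \binom{k+r}{r}\qquad\text{for } m<r\le k-1 .
\end{align}
Let $p\mid\Phi$, let $p^{\alpha-1}\le k<p^{\alpha}$, and let $a$ be the leading digit of $k$ in base $p$. Take $r=ap^{\alpha-1}$ if this is less than $k$, and $r=k-1$ otherwise. Then $r>k/2\ge m$. One of $k$ and $r$ is divisible by $p^{\alpha-1}$, so their addition can carry only at the leading position. By \eqref{design}, $p^2\nmid\Phi$ and this carry does occur, whence $p^\alpha\le2k-1$. The number $r'=p^\alpha-1-k$ then lies between $0$ and $k-1$ and is added to $k$ without carries. So $r'\le m$ by \eqref{design}, which is \eqref{interval}.
\end{proof}

Two distinct $g$-th powers larger than $k$ differ by more than $gk^{1-1/g}$, while two integers of $(k,K]$ differ by at most $m$. For distinct primes $p,p'$ dividing $\Phi$, it follows that
\begin{align}\label{gcd}
 \gcd(\alpha_p,\alpha_{p'})\le2\qquad\text{whenever } 2m\le k \text{ and } m\le3k^{2/3}.
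\end{align}

%--------------------------------------------------------------------
\section{Nonexistence of perfect codes}

Here is the main result.

\begin{proposition}\label{main}
For $2\le e\le k-2$, the graph $D_k$ has no perfect $e$-code. In particular, no Odd graph has a nontrivial perfect code of radius $e\ge2$.
\end{proposition}

Let us describe the mechanism. By \eqref{factor}, each $k-m_j$ is, up to a factor bounded in terms of $s$, a product of primes $p$ that are very close to $k^{1/\alpha_p}$. Unless $k$ is huge, there are too few such primes. If $k$ is huge, taking logarithms produces a rational number that is too small for its denominator.

Three published estimates will be used:
\begin{align}
 &\lcm(1,2,\dots,\lfloor x\rfloor)<3^{x} &&\text{for } x\ge1 &&\text{(Hanson \cite{Hanson})},\label{hanson}\\
 &\sum_{\ell\le x,\ \ell\text{ prime}}\frac1\ell<\ln\ln x+0.2615+\frac1{\ln^2x} &&\text{for } x>1 &&\text{(Rosser and Schoenfeld \cite{RS})},\label{rs}\\
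 &|2^a-3^b|>2^a\ee^{-a/10} &&\text{for integers } a>27,\ b\ge1 &&\text{(Ellison \cite{Ellison})}.\label{ellison}
\end{align}
The last one is needed only for $e=4$. The next four subsections derive a contradiction from the existence of $\mathcal C$ for every $e\ge2$, and together they prove Proposition \ref{main}.

\subsection{Radius two}

Here $\Psi_2=y-(k-1)$, so $k=m^2+m+1$ with $m\ge2$, and $K=(m+1)^2+1$. Proposition \ref{primes} and \eqref{gcd} apply. By \eqref{factor}, the number $N=k-m=m^2+1$ divides $\Phi$. It is therefore squarefree, and $N\ge K/2$.

An odd prime $p$ dividing $N$ is congruent to $1$ modulo $4$, so $p=5$ or $p\ge13$. The only square in $(k,K]$ is $(m+1)^2$, and it is prime to $p$. Hence the exponents $\alpha_p$ of the odd primes dividing $N$ are odd, at least $3$, and pairwise coprime. Put $L=\ln K$.

Suppose first that $L>32$. Let $\sigma=\sum_{p\mid N}1/\alpha_p$, and let $B$ be the least common multiple of the $\alpha_p$ with $p\mid N$. By \eqref{interval}, $k^\sigma<N\le K^\sigma$. Thus $\sigma<1$ and
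\begin{align}\label{two1}
 \frac1B\le1-\sigma\le\frac{\ln(K/N)}{L}\le\frac{2m+1}{(m^2+1)L}<\frac{2.01}{L\sqrt K}.
\end{align}
On the other hand, the exponents of the primes $p\ge13$ are odd and at most $x=L/\ln13$. By \eqref{hanson}, the odd part of $\lcm(1,\dots,\lfloor x\rfloor)$ is less than $2\cdot3^x/x$. Allowing for the primes $2$ and $5$,
\begin{align}\label{two2}
 B<\frac{L}{\ln2}\cdot\frac{L}{\ln5}\cdot\frac{2\cdot3^x}{x}<4.6\,L\,K^{0.4284}.
\end{align}
Together, \eqref{two1} and \eqref{two2} give $K^{0.0716}<9.25$. This means $L<31.1$, a contradiction.

Suppose now that $L\le32$. The primes $p\ge13$ dividing $N$ have $\alpha_p\le12$, so the sum of their $1/\alpha_p$ is at most $\frac13+\frac15+\frac17+\frac1{11}<0.768$. Hence $K/2\le N\le10K^{0.768}$ and $L<13$. These primes then have $\alpha_p\le5$, so $K/2\le10K^{8/15}$ and $K<615<13^3$. There is consequently no such prime. So $N$ divides $10$, and $m$ is $2$ or $3$. In both cases $5\mid N$, but neither $(7,10]$ nor $(13,17]$ contains a power of $5$. This contradicts \eqref{interval}.

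\subsection{Radii three and five}

For these radii, we exploit the zero $-1$ and the integrality of the basis $H_r$. The recursion on primes that ends the next proof is classical \cite{DyerBennet}.

\begin{proposition}\label{mu}
Let $\mu\ge1$ be an integer such that $\mu(\mu+1)$ divides $H_r(\mu)$ for $1\le r\le\mu$. Then $\mu\in\{1,2,6,42\}$.
\end{proposition}

\begin{proof}
Let $p$ be a prime dividing $\mu(\mu+1)$, and let $d_i$ be the digits of $\mu$ in base $p$. For $p^i\le\mu$, Lucas' theorem gives $H_{p^i}(\mu)\equiv d_i(d_i+1)\pmod p$. Every digit is thus $0$ or $p-1$, and $p-1$ divides $\mu$. For the largest power $r=p^i\le\mu$, the number $\binom\mu r$ is prime to $p$ and the addition $\mu+r$ has at most one carry. Hence $p^2\nmid\mu(\mu+1)$.

So $\mu$ is squarefree, and each of its prime factors exceeds by one a product of smaller ones. In increasing order, these primes are forced to be $2,3,7,43$. There is no fifth, because $87$, $259$, $603$ and $1807$ are composite. Thus $\mu\in\{1,2,6,42,1806\}$. The last value is excluded since $13\mid1807$ and $12\nmid1806$.
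\end{proof}

Let $e\in\{3,5\}$ and $1\le r\le k-1$. The first formula of \eqref{Psi} is unitriangular, so $H_r$ is an integer combination of the $\Psi_n$. By Proposition \ref{Lloyd}, it agrees on the zeros of $\Psi_e$ with an integer combination $G_r$ of $\Psi_0,\dots,\Psi_{e-1}$. By \eqref{recPsi}, $\kappa G_r$ has integer coefficients, where $\kappa=c_1\cdots c_{e-1}$ equals $1$ for $e=3$ and $4$ for $e=5$. If $\mu$ is one of the $m_j$, then
\begin{align*}
 G_r(-1)=0,\qquad G_r(\mu)=G_r(-1-\mu)=H_r(\mu).
\end{align*}
It follows that both $\mu+1$ and $\mu$ divide $\kappa H_r(\mu)$, that is
\begin{align}\label{kappa}
 \mu(\mu+1)\mid\kappa H_r(\mu).
\end{align}

For $e=3$, \eqref{Psi} gives $m(m+1)=2(k-1)$. By \eqref{kappa} and Proposition \ref{mu}, $k\in\{2,4,22,904\}$, and the first two values violate $k\ge e+2$. For $(k,m)=(22,6)$, the number $\Phi=23\cdot8\cdot29$ is not squarefree. For $(k,m)=(904,42)$, the prime $5$ divides $\Phi=905\cdot431\cdot947$ and has no power in $(904,947]$. Both cases contradict Proposition \ref{primes}.

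For $e=5$, \eqref{Psi} shows that $y_1=m_1(m_1+1)$ and $y_2=m_2(m_2+1)$ are the roots of
\begin{align}\label{five}
 y^2-(6k-10)y+6(k-1)(k-2)=0 .
\end{align}
By Proposition \ref{local}, $k$ is even. So $y_1+y_2\equiv2\pmod4$, and one root $y=\mu(\mu+1)$ is twice an odd number. Since $H_r(\mu)$ is even, \eqref{kappa} holds for this $\mu$ without the factor $\kappa$. Proposition \ref{mu} gives $y\in\{2,6,42,1806\}$. Equation \eqref{five} can be written
\begin{align*}
 (2k-3-y)^2=\tfrac13(y^2-2y+3),
\end{align*}
and the right side equals $1$, $9$, $561$ and $1086009$ respectively. The last two are not squares. The first two give $k\le6$, against $k\ge e+2$.

\subsection{Radius four}

By \eqref{Psi}, the numbers $m_j(m_j+1)$ are the roots of $y^2-(4k-6)y+2(k-1)(k-2)$. Hence $m<2\sqrt k$, and $2k^2-6k+5$ is a square. By Proposition \ref{local}, $k\ge17$ and $k\equiv2\pmod3$. In particular, Proposition \ref{primes} applies.

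We have $\Phi=1+k^2+\binom k2^2\equiv0\pmod3$. As $H_1$ and $H_2$ take even values, we also have $\Phi=\Psi_4(k)\equiv\Psi_4(m)=0\pmod2$. The interval $(k,K]$ therefore contains powers $2^a$ and $3^b$, with $a\ge5$ and
\begin{align*}
 |2^a-3^b|\le m<2^{1+a/2}.
\end{align*}
By \eqref{ellison}, $a\le27$. Inspection of $5\le a\le27$ leaves $(2^a,3^b)=(32,27)$ and $(256,243)$, so $k<243$. For $17\le k<243$, the number $2k^2-6k+5=(k-1)^2+(k-2)^2$ is a square only when $k=22$ or $k=121$. Neither is congruent to $2$ modulo $3$.

\subsection{Radius at least six}

Let $s\ge3$ and $Z=(s+1)!$. We bound $k$ from below, then from above, and finally exclude the range in between.

\begin{proposition}\label{lower}
One has $k\ge\max\big(16s,\,2s(s+2)\big)$. In particular $2m<k$.
\end{proposition}

\begin{proof}
Proposition \ref{local} gives $k\ge2(s+1)(s+3)$ if $\varepsilon=1$, which suffices, and $k\ge2s^2+4s+1$ if $\varepsilon=0$, which suffices for $s\ge6$. It remains to exclude $k<16s$ for $\varepsilon=0$ and $s\le5$.

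In the system $S(s+1,2s+1,k)$, the number of blocks through $s-1$ points is $x((s+1)x+1)/(s+2)$, so $s+2$ divides $x(x-1)$. With $x\ge2s+1$, this leaves
\begin{align*}
 (s,k)=(3,43),\ (3,47),\ (4,49),\ (4,54).
\end{align*}
There is no $S(4,7,47)$, because $35\nmid\binom{47}4$. In the other three cases, $\binom{k-1}{s}$ is divisible by $41$, $47$ and $53$ respectively, while $m+1<31$ by \eqref{size}. This contradicts \eqref{product}. The last claim follows from \eqref{size}.
\end{proof}

Proposition \ref{primes} is thus available. Let $\Pi$ be the product of the primes $p\le k$ that divide $\Phi$. Since $\Phi$ is squarefree, \eqref{factor} implies
\begin{align}\label{divides}
 \prod_{j=1}^s(k-m_j)\ \Big|\ s!\,(s+1)!\,\Pi .
\end{align}

\begin{proposition}\label{upper}
One has $\ln k\le Z^3$.
\end{proposition}

\begin{proof}
Suppose that $\ln k>Z^3\ge13824$. By \eqref{size}, the hypotheses of \eqref{gcd} hold, and
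\begin{align*}
 \eta:=\ln\frac{K}{k-m}\le\frac{2m+1}{k-m}<k^{-0.49}.
\end{align*}
Write $k-m_j=u_jw_j$, where $u_j$ collects the primes $p\le s+1$ and $w_j$ the larger ones. By \eqref{divides}, $\prod_ju_j\le Z^3$, and the $w_j$ are pairwise coprime divisors of $\Pi$. Put
\begin{align*}
 \tau_j=1-\sum_{p\mid w_j}\frac1{\alpha_p},\qquad B_j=\lcm\{\alpha_p:\ p\mid w_j\},\qquad B=\lcm(B_1,\dots,B_s).
\end{align*}
By \eqref{interval}, $k^{1-\tau_j}\le w_j\le K^{1-\tau_j}$. As $w_j<k$, we get $\tau_j>0$ and
\begin{align}\label{approx}
 0\le\tau_j\ln k-\ln u_j\le\eta .
\end{align}
The denominator of $\tau_j$ divides $B_j$, and $Z\ge24$, so
\begin{align}\label{Bj}
 B_j\ge\frac1{\tau_j}\ge\frac{\ln k}{3\ln Z+1}>2Z^2 .
\end{align}
The primes dividing the $w_j$ are at least $5$. Treating $5$ and $7$ separately and applying \eqref{hanson} to the other exponents, we find
\begin{align}\label{B}
 B\le(\ln K)^2\,3^{\ln K/\ln11}<k^{0.47}.
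\end{align}

We now eliminate the $u_j$. There are fewer than $s$ primes $p\le s+1$. The matrix of the exponents of these primes in $u_1,\dots,u_s$ thus has a nonzero kernel vector $(n_1,\dots,n_s)$ whose nonzero entries are minors, up to sign. The sum of the $j$-th column is the number $\Omega(u_j)$ of prime factors of $u_j$ counted with multiplicity, and $\max(1,\Omega(u))\le u^{2/3}$ for all $u\ge1$. Hence
\begin{align}\label{nj}
 \sum_jn_j\ln u_j=0,\qquad |n_j|\le\prod_i\max\big(1,\Omega(u_i)\big)\le Z^2 .
\end{align}
By \eqref{approx}, \eqref{B} and \eqref{nj},
\begin{align*}
 \Big|\sum_jn_j\tau_j\Big|\le\frac{sZ^2\eta}{\ln k}\le\eta<\frac1B .
\end{align*}
The sum on the left is a multiple of $1/B$, so it vanishes. Consequently
\begin{align}\label{integer}
 \sum_j\sum_{p\mid w_j}\frac{n_j}{\alpha_p}\in\mathbb Z .
\end{align}

Fix $j$ with $n_j\ne0$. Let $\ell$ be a prime, let $\ell^c$ be its exact power in $B_j$, and suppose that $\ell^c\ge3$. Choose $p\mid w_j$ with $\ell^c\mid\alpha_p$. By \eqref{gcd}, no other denominator in \eqref{integer} is divisible by $\ell$ if $\ell$ is odd, or by $4$ if $\ell=2$. In both cases, \eqref{integer} forces $\ell^c\mid2n_j$. This also holds trivially when $\ell^c\le2$. So $B_j$ divides $2n_j$ and $B_j\le2Z^2$, contradicting \eqref{Bj}.
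\end{proof}

It remains to compare the two sides of \eqref{divides}. Put $Y=2k\ge K$. We have $1-x\ge4^{-x}$ on $[0,\frac12]$. By \eqref{size}, the Cauchy-Schwarz inequality and Proposition \ref{lower}, $\sum_jm_j/k<s\sqrt{(s+1)/k}\le s/\sqrt{12}$. Since $4^{-1/\sqrt{12}}>2/3$,
\begin{align}\label{left}
 \prod_{j=1}^s(k-m_j)>(Y/3)^s .
\end{align}

Each odd prime $p$ dividing $\Pi$ has $\alpha_p\ge2$. Attach to it a prime $\ell$ dividing $\alpha_p$. Then $\ell\le\log_3Y$, $p\le Y^{1/\ell}$, and $p^{\alpha_p}$ is an odd $\ell$-th power in $(k,K]$. Such powers are more than $2\ell\sqrt k$ apart, so by \eqref{size} there are fewer than $1+\sqrt s/\ell$ of them. Using $\sum_\ell\ell^{-2}<\frac12$, we obtain $\Pi\le2Y^{\lambda+\delta}$, where
\begin{align}\label{lambda}
 \lambda=\sum_{\ell\le\log_3Y,\ \ell\text{ prime}}\frac1\ell,\qquad
 \delta=\begin{cases}0,& s\le4,\\ 1/2,&5\le s\le9,\\ \sqrt s/2,& s\ge10.\end{cases}
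\end{align}
From \eqref{divides} and \eqref{left},
\begin{align}\label{final}
 Y^{s-\lambda-\delta}<2\cdot3^s\,s!\,(s+1)! .
\end{align}
On the other hand, Propositions \ref{lower} and \ref{upper} give
\begin{align}\label{range}
 \ln Y_0\le\ln Y\le Z^3+1,\qquad Y_0=\max\big(32s,\,4s(s+2)\big).
\end{align}
It is verified in the appendix that \eqref{final} fails throughout this range. The proof of Proposition \ref{main} is complete.\qed

%--------------------------------------------------------------------
\section{Conclusion}

The $q\to-1$ limit has provided a factorization of the size of a ball in the Odd graphs, and this factorization has been shown to be incompatible with the existence of a nontrivial perfect code of radius $e\ge2$. Combined with \cite{HS}, the result says that the nontrivial perfect codes of $O_k$ are exactly the nontrivial Steiner systems $S(k-2,k-1,2k-1)$.

Two consequences may be noted. First, a nontrivial perfect code in a folded cube lifts to one in the cube, and the only nontrivial perfect binary code with $e\ge2$ is the Golay code of length $23$ \cite{Tietavainen,DG}. By \cite{Terwilliger} and Proposition \ref{main}, its image in the folded $23$-cube is thus the only nontrivial perfect code with $e\ge2$ in a $Q$-polynomial distance-regular graph of Bannai-Ito type. Second, adding a new point to the $(k-1)$-sets identifies the vertices of $D_k$ with those of $J(2k,k)$, and turns the distance $d$ into $\lceil d/2\rceil$. Perfect $2s$-codes in $D_k$ are therefore the same as perfect $s$-codes in $J(2k,k)$. The even half of Proposition \ref{main} is Delsarte's conjecture for these graphs, for every radius including one and two.

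The case $e=1$ of the Odd graphs remains open. The Fano plane and the Witt design $S(4,5,11)$ give codes in $O_4$ and $O_6$, and no larger example is known. Our method does not decide it, since the factors $k-m_j$ are then absent from \eqref{factor}. One may also ask whether the elimination used in Proposition \ref{upper} applies to other completely regular codes in the Odd graphs, such as the uniformly packed ones.

%--------------------------------------------------------------------
\appendix
\section{Appendix}

We show here that \eqref{final} fails for $s\ge3$ in the range \eqref{range}. Put $L=\ln Y$. For $Y\ge81$,
\begin{align*}
 \lambda\le\ln\ln L+0.51 .
\end{align*}
This follows from \eqref{rs} when $\log_3Y\ge8$. Otherwise it is enough to check it at $\log_3Y=4,5,7$, where it reads $0.833\ldots\le0.902\ldots$, $1.033\ldots\le1.042\ldots$ and $1.176\ldots\le1.222\ldots$. It therefore suffices to prove that
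\begin{align*}
 g(L)=(s-\delta-0.51-\ln\ln L)\,L-\ln\big(2\cdot3^s\,s!\,(s+1)!\big)
\end{align*}
is positive on \eqref{range}. The function $g$ is concave for $L>\ee$, so only the two endpoints need to be examined.

At $L=Z^3+1$, the factor $s-\delta-0.51-\ln\ln L$ exceeds $0.23$, $0.82$ and $1$ for $s=3,4,5$. For $s\ge6$, it is at least
\begin{align*}
 s-\tfrac12\sqrt s-0.51-\ln\big(3(s+1)\ln(s+1)\big),
\end{align*}
which is increasing in $s$ and exceeds $0.5$ at $s=6$. Hence $g(Z^3+1)>0.2Z^3-\ln(2\cdot3^sZ^2)>0$.

At $L=\ln Y_0$, the first values, rounded down, are
\begin{center}
\begin{tabular}{c|cccccccc}
$s$&3&4&5&6&7&8&9&10\\ \hline
$Y_0$&96&128&160&192&252&320&396&480\\
$g(\ln Y_0)$&0.4&1.6&0.2&1.1&2.6&4.1&5.8&0.8
\end{tabular}
\end{center}
For $s\ge10$, we have $Y_0=4s(s+2)$. With $L_0=\ln Y_0$, write $g(L_0)=\ln R_s-h(s)$, where
\begin{align*}
 R_s=\frac{Y_0^{\,s}}{2\cdot3^s\,s!\,(s+1)!},\qquad h(s)=\big(\tfrac12\sqrt s+0.51+\ln\ln L_0\big)L_0 .
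\end{align*}
For these $s$,
\begin{align*}
 \frac{R_{s+1}}{R_s}&=\frac43\Big(1+\frac1s\Big)^s\Big(1+\frac1{s+2}\Big)^{s+1}>8>\ee^2,\\
 h'(s)&<\frac{L_0}{4\sqrt s}+\frac2s\Big(\frac{\sqrt s}2+0.51+\ln\ln L_0+\frac1{\ln L_0}\Big)<2 .
\end{align*}
So $g(L_0)$ increases with $s$ from $s=10$ on, and it stays positive.

\end{document}
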